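\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\klein}{\mathbb{Z}_2\times\mathbb{Z}_2}
\titleformat*{\paragraph}{\itshape}

\begin{document}

\title{Cyclically 6-connected strictly critical snarks\\ from the Petersen graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A snark is strictly critical if deleting two adjacent vertices always leaves a $3$-edge-colourable graph, while deleting some two non-adjacent vertices does not. Mazák, Rajník, and Škoviera proved, with the help of a computer, that cyclically $6$-connected strictly critical snarks exist for all even orders $n\ge 342$. We give a short proof that needs no computer and covers all even $n\ge 282$. All our snarks are superpositions of the Petersen graph, and the colourings required are listed in two small tables. The result also answers the question of whether such a snark can have fewer than $306$ vertices.
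\end{abstract}

\section{Introduction}

A \emph{snark} is a connected cubic graph with no proper $3$-edge-colouring. Nedela and Škoviera \cite{NS} call a snark $G$ \emph{critical} if $G-\{x,y\}$ is $3$-edge-colourable whenever $x$ and $y$ are adjacent, and \emph{bicritical} if this holds whenever $x$ and $y$ are distinct. Snarks that have the first property and lack the second are \emph{strictly critical}.

The first examples were found by Chladný (see \cite{ChS}) and by Steffen \cite{St99}. Chladný and Škoviera \cite{ChS} showed that strictly critical snarks exist for every even order from $32$ on, and Grünewald and Steffen \cite{GS} constructed cyclically $5$-connected ones. Cyclic connectivity $6$ was reached by Mazák, Rajník, and Škoviera \cite{MRS}, whose main theorem provides an example of every even order $n\ge342$. Their smallest example has $306$ vertices, and their Problem~1 asks for a smaller one. We prove the following.

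\begin{theorem}\label{thm:main}
For every even $n\ge 282$, some strictly critical snark on $n$ vertices is cyclically $6$-connected.
\end{theorem}

The proof in \cite{MRS} starts from two strictly critical snarks, of orders $32$ and $36$, and superposes a long cycle in them, one cycle for each even residue modulo~$8$. Criticality is preserved by an argument with five cases, which rests on two computer-verified lemmas about colouring sets. The cyclic connectivity of the four initial graphs is also checked by computer.

We start instead from the Petersen graph and superpose all of its edges. This simplifies each part of the proof. Every edge of the resulting graph lies in a superedge, so one argument establishes criticality for all edges. Bicriticality fails as soon as a supervertex has more than one vertex, so no strictly critical snark is needed as input. The number of such supervertices sets the order modulo~$8$. Finally, the graph is uniform enough for its small cuts to be excluded by counting.

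The building blocks come from earlier work. Superposition is due to Kochol \cite{K1}, who used superedges made from a flower snark to obtain cyclic connectivity~$6$ \cite{K2}. Máčajová and Škoviera \cite{MS06,MS07} applied the method to bicritical and hypohamiltonian snarks. As in \cite{MRS}, our superedges are flower snarks with two vertices at distance $4$ removed, and we gain eight vertices at a time by lengthening one of them. Our supervertex $T$ occurs in the snarks of order $36$ described in \cite[Section~7]{Morph} and \cite[Section~3]{MRS}, where it is likewise the obstacle to bicriticality. Our contribution is the way these blocks are assembled and the resulting proof. The only non-elementary result we use without proof is the classical Theorem~\ref{thm:known}.

\section{Preliminaries}

\subsubsection*{Cuts}

All graphs are simple. A \emph{cut} of a cubic graph is a partition of its vertices into two non-empty \emph{sides}, red and blue. Its \emph{size} is the number of \emph{cut edges}, those joining the two sides. A cut is \emph{cyclic} if each side contains a cycle, and the graph is \emph{cyclically $6$-connected} if it has no cyclic cut of size at most~$5$. We use two standard observations.

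\begin{itemize}
\item[(C1)] In a cyclic cut of minimum size, no vertex meets two cut edges. Such a vertex would lie on no cycle within its side, and moving it across would give a smaller cyclic cut.
\item[(C2)] If a side induces a forest with $m$ vertices and $r$ components, the cut has size $m+2r$. If the size is at most $5$, this side is therefore a path on at most three vertices; if the size is at most $4$, it is a path on at most two.
\end{itemize}

\subsubsection*{Multipoles, colourings, and flows}

A \emph{multipole} is a cubic graph in which some edge ends, called \emph{semiedges}, are attached to no vertex. An edge is a \emph{link}, a \emph{dangling edge}, or an \emph{isolated edge} according as it has zero, one, or two semiedges. In this paper the semiedges are grouped into ordered triples called \emph{connectors}. Two connectors are \emph{joined} by welding their $i$-th semiedges together for $i=1,2,3$. When we remove a vertex we keep its edges as dangling edges, which does not affect colourability.

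A \emph{flow} assigns elements of $\klein$ to the edges so that the values at each vertex add up to $0$ (Kirchhoff's law). The three non-zero elements are the \emph{colours}. Three colours add up to $0$ exactly when they are distinct, so a proper $3$-edge-colouring, briefly a \emph{colouring}, is the same as a nowhere-zero flow. Summing over all vertices shows that the values of a flow on the semiedges add up to~$0$. It also shows that if Kirchhoff's law holds at all vertices of a graph but one, then it holds at that vertex too.

Throughout, $a,b,c$ denote the three colours in an arbitrary order. This is legitimate because every permutation of the colours is an automorphism of the group. We write triples as words, so $b0c$ means $(b,0,c)$. The \emph{sum} of a triple is the sum of its entries.

The next lemma is well known; see \cite{MS21} for (i) and \cite[Section~3]{ChS} for (ii).

\begin{lemma}\label{lem:zero}
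Let $G$ be a snark.
\begin{itemize}
\item[\rm(i)] $G$ is critical if and only if for every edge $e$ it has a flow vanishing precisely on $e$.
\item[\rm(ii)] If $G$ is critical, $e=ww'$, and $p,p'$ are any colours, then such a flow can be chosen with value $p$ on the other two edges at $w$ and value $p'$ on the other two edges at $w'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A flow vanishing precisely on $e=ww'$ colours $G-\{w,w'\}$. Conversely, given a colouring of $G-\{w,w'\}$, choose the value on $e$ so that Kirchhoff's law holds at $w$. It then holds at $w'$, and the value is $0$ because $G$ is a snark.

(ii) In a flow vanishing precisely on $e$, the other two edges at $w$ have the same colour, say $b$. The edges coloured $b$ or $c$ form disjoint cycles; let $C$ be the one through $w$. If $C$ contained $w'$, adding $a$ on $e$ and along a $w$--$w'$ path in $C$ would colour $G$. Hence adding $a$ along $C$ changes the colour at $w$ from $b$ to $c$ and changes nothing at $w'$. Here $c$ is either colour other than $b$, and the same argument applies to $w'$.
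\end{proof}

\subsubsection*{Flower snarks}

Let $k\ge5$ be odd. The \emph{flower snark} $J_k$ consists of claws $Y_1,\dots,Y_k$, where $Y_i$ has a \emph{centre} joined by \emph{spokes} to the \emph{leaves} $(i,1),(i,2),(i,3)$, and of the following edges. For $i<k$, the leaf $(i,j)$ is joined to $(i+1,j)$. The leaves $(k,1),(k,2),(k,3)$ are joined to $(1,1),(1,3),(1,2)$, respectively. Each leaf thus has a \emph{left} edge to the preceding claw and a \emph{right} edge to the following one. The leaves $(i,1)$ form the \emph{inner cycle} $I$ of length $k$. The other leaves form the \emph{outer cycle} $O$ of length $2k$, on which $(i,2)$ and $(i,3)$ are antipodal. There are no triangles in $J_k$.

\begin{theorem}[\cite{Isaacs,NS,St98}]\label{thm:known}
The Petersen graph $P$ and the graphs $J_k$, for odd $k\ge5$, are critical snarks.
\end{theorem}

We also need to know the small cuts of $J_k$.

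\begin{lemma}\label{lem:flowercut}
A cyclic cut of $J_k$ of size at most $5$ has size exactly $5$, and one of its sides is the vertex set of $I$.
\end{lemma}

\begin{proof}
It suffices to prove this for a cyclic cut of minimum size, since every cyclic cut of size at most $5$ is then minimum. By (C1), a centre lies on the same side as the majority of its leaves. Each of $I$ and $O$ contains an even number of cut edges.

\paragraph{Case (i).} $O$ has no cut edge; say $O$ is blue. Then all centres are blue, so the red side, which contains a cycle, is $V(I)$. The size is $k$, whence $k=5$.

\paragraph{Case (ii).} $O$ has two cut edges. They split $O$ into a red and a blue path. One of these, say the red one, has at most $k$ vertices, and by (C1) it has at least two. It contains no antipodal pair, so every claw has a blue leaf on $O$, and at least two claws also have a red one. Thus at least two spokes are cut edges, and so $I$ has no cut edge. If $I$ were red, all $k$ claws would contain a cut edge, which is too many. Hence $I$ is blue, and so are all centres. The red side is then a path, a contradiction.

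\paragraph{Case (iii).} $O$ has four cut edges. Then $I$ has none; say $I$ is blue. At most one spoke is a cut edge, so all red vertices lie in one claw, again a contradiction.
\end{proof}

\section{Cyclically 6-connected strictly critical snarks}

Let $u=(1,1)$ and $v=(3,2)$ in $J_k$. Every $u$--$v$ path uses at least two spokes and at least two other edges, so $u$ and $v$ are at distance at least~$4$. The \emph{superedge} $A_k$ is the multipole obtained from $J_k$ by removing $u$ and $v$. It has $4k-2$ vertices and two connectors $U$ and $V$, formed by the edges at $u$ and at $v$. Both are ordered as (left edge, right edge, spoke).

We use two \emph{supervertices}, each with connectors $X=(x_1,x_2,x_3)$, $Y=(y_1,y_2,y_3)$, and $Z=(z_1,z_2,z_3)$.
\begin{itemize}
\item $T$ has three vertices, the $i$-th of which carries the dangling edges ending in $x_i$, $y_i$, and $z_i$.
\item $S$ has one vertex, which carries the dangling edges ending in $x_3$, $y_3$, and $z_3$, and three isolated edges $x_1y_2$, $y_1z_2$, and $z_1x_2$.
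\end{itemize}
Both are invariant under the rotation $X\to Y\to Z\to X$.

\begin{definition}
Replace each vertex of $P$ by a copy of $S$ or $T$, and each edge $e$ by a superedge $A(e)$, which is a copy of some $A_k$ with $k\ge5$ odd. For each incidence between a vertex and an edge, join a connector of the supervertex to a connector of the superedge, using every connector once. We call any cubic graph obtained in this way a \emph{full superposition} of $P$.
\end{definition}

Call $abb$, $acc$, $bab$, and $cac$ the \emph{regular} triples with sum $a$. The following two lemmas contain all the flows we need.

\begin{lemma}\label{lem:edge}
Let $k\ge5$ be odd.
\begin{itemize}
\item[\rm(i)] In every colouring of $A_k$, the triples on $U$ and $V$ have the same non-zero sum.
\item[\rm(ii)] Any two regular triples with the same sum occur on $U$ and $V$ in some colouring of $A_k$.
\item[\rm(iii)] If $abb$ or $acc$ is prescribed on either connector, then it extends to a flow on $A_k$ that has $b0c$ or $c0b$ on the other connector and no further zero.
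\end{itemize}
\end{lemma}

\begin{proof}
The two sums in (i) are equal because the six values add up to $0$. If they were $0$, restoring $u$ and $v$ would give a colouring of $J_k$.

For (ii) and (iii) we exhibit flows. Let $t_i$ be the triple of values on the right edges of $(i,1),(i,2),(i,3)$, and let $t_0$ be the triple on the left edges of $(1,1),(1,2),(1,3)$. Thus $t_0$ is $t_k$ with its last two entries exchanged. Let $s_i$ be the triple on the spokes of $Y_i$. Kirchhoff's law at the leaves says that $s_i=t_{i-1}+t_i$, except in the first entry of $s_1$ and the second entry of $s_3$, where the leaves have been removed. It holds at the centres if each $s_i$ is a permutation of $abc$. The following rows are therefore flows on $A_5$.
\[
\begin{array}{ccccccccccc|cc}
t_0&s_1&t_1&s_2&t_2&s_3&t_3&s_4&t_4&s_5&t_5&U&V\\ \hline
acb&bac&bba&acb&cac&acb&bca&abc&cab&bca&abc&abb&acc\\
bac&bca&abb&bca&cac&acb&bca&abc&cab&abc&bca&bab&acc\\
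acb&bac&bba&cab&acc&bca&cab&abc&bca&cab&abc&abb&cac\\
bca&bac&abb&bac&cca&acb&bac&cba&acb&cba&bac&bab&cac\\ \hline
bab&cba&0cc&cba&cab&abc&bba&acb&cac&acb&bba&b0c&abb\\
acb&cba&cac&bca&abb&bca&c0c&acb&bca&cab&abc&acc&b0c
\end{array}
\]
They extend to $A_k$ by setting $t_i=t_{i-2}$ and $s_i=s_5$ for $5<i\le k$. The last two rows, together with their images under the exchange of $b$ and $c$, prove (iii).

In each of the first four rows, the edges coloured $b$ or $c$ form disjoint cycles and two paths ending in semiedges. Neither path runs from $U$ to $V$, since adding $a$ along it would give a colouring with sum $0$ on $U$, contrary to (i). Hence we can exchange $b$ and $c$ on either connector while keeping the other one fixed. The four rows then yield all sixteen pairs of regular triples with sum $a$, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:vertex}
Each row of the following table defines a flow on the supervertices named in it.
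\[
\begin{array}{c|c|ccc|c}
\text{\rm row}&\text{\rm supervertex}&X&Y&Z&\text{\rm sums}\\ \hline
1&S,\ T&acc&baa&cbb&a,b,c\\ \hline
2&S,\ T&abc&caa&bcb&0,c,c\\
3&T&0aa&abb&acc&0,a,a\\
4&T&a0a&bab&cac&0,a,a\\
5&T&aa0&bcc&cbc&0,b,b\\
6&S&aa0&bab&abb&0,a,a\\
7&S&0aa&b0c&abb&0,a,a
\end{array}
\]
\end{lemma}

\begin{proof}
For $T$ the conditions are $x_i+y_i+z_i=0$ for $i=1,2,3$. For $S$ they are $x_1=y_2$, $y_1=z_2$, $z_1=x_2$, and $x_3+y_3+z_3=0$. Each row satisfies them.
\end{proof}

Note that all triples with non-zero sum in this table are regular, except for $b0c$ in row~7.

\begin{theorem}\label{thm:critical}
A full superposition $G$ of $P$ with at least one supervertex $T$ is a strictly critical snark.
\end{theorem}

\begin{proof}
Clearly $G$ is connected. Let $x$ and $y$ be two vertices of a copy of $T$, and let $w$ be the vertex of $P$ replaced by this copy. Suppose that $G-\{x,y\}$ has a colouring. It colours every superedge, so by Lemma~\ref{lem:edge}(i) we may give each edge $e$ of $P$ the common non-zero sum on the connectors of $A(e)$. Every supervertex other than the one at $w$ is intact, so Kirchhoff's law holds at all vertices of $P$ other than $w$. It therefore holds at $w$ as well, and $P$ is colourable, a contradiction. Hence $G$ is a snark and is not bicritical.

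By Lemma~\ref{lem:zero}(i), it remains to find, for a given edge $f$ of $G$, a flow vanishing precisely on $f$. The edge $f$ belongs to some superedge $A(e)$, as a link or as a dangling edge. If $f$ comes from an isolated edge of a copy of $S$, then it belongs to two superedges. It is the first edge of a connector in one of them and the second edge of a connector in the other, and we take $A(e)$ to be the former. Let $e=ww'$. We build the flow outwards from $A(e)$.

Since the flower snarks are critical, Lemma~\ref{lem:zero}(i) gives a flow on $A(e)$ that vanishes precisely on $f$ and has sum $0$ on both connectors. Each connector thus carries a triple of the form $abc$, $0aa$, $a0a$, or $aa0$. By the choice of $e$, the form $a0a$ does not occur at a copy of $S$. By rotational symmetry we may assume that $A(e)$ is joined to the connector $X$ at both $w$ and $w'$. Rows 2--7 of Lemma~\ref{lem:vertex} now extend the flow to these two supervertices. The other two connectors at $w$ receive a common non-zero sum $p$, and those at $w'$ a common non-zero sum $p'$.

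By Lemma~\ref{lem:zero}(ii), $P$ has a flow $\theta$ that vanishes precisely on $e$ and takes the values $p$ and $p'$ on the other edges at $w$ and $w'$, respectively. Colour each of the remaining eight supervertices by row~1, naming the colours so that the sums on its connectors agree with $\theta$.

For every edge $g\ne e$ of $P$, both connectors of $A(g)$ now have prescribed triples with sum $\theta(g)$. If both triples are regular, we colour $A(g)$ by Lemma~\ref{lem:edge}(ii). The only exception arises when row~7 has been used, which happens at most once, say at $w$. Then one superedge $A(g)$ receives $b0c$ at $w$, and the zero lies on $f$. The other end of $g$ is neither $w$ nor $w'$, so there $A(g)$ receives $abb$ or $acc$ from row~1. Lemma~\ref{lem:edge}(iii) extends this triple to a flow on $A(g)$ with $b0c$ or $c0b$ at $w$. In the second case we exchange $b$ and $c$ within the supervertex at $w$, before colouring the superedge joined to its connector $Z$. This keeps $0aa$ on $X$ and keeps the triple on $Z$ regular with sum $a$.

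The resulting flow on $G$ vanishes precisely on $f$.
\end{proof}

\begin{theorem}\label{thm:connectivity}
Every full superposition $G$ of $P$ is cyclically $6$-connected.
\end{theorem}

\begin{proof}
Suppose that a minimum cyclic cut of $G$ has size at most $5$. Call a superedge \emph{split} if it has both red and blue vertices.

\paragraph{Step 1.} \emph{At least three links of a split superedge are cut edges.}
Suppose that a split copy of $A_k$ has at most two such links. Restore $u$ and $v$, placing each on the side that contains the majority of its neighbours. This gives a cut of $J_k$ of size at most $4$. By Lemma~\ref{lem:flowercut} and (C2), one side $D$ consists of one vertex or of two adjacent vertices. Every vertex of $D$ has at least two neighbours outside $D$, so $u,v\notin D$. By (C1) for $G$, at most one link at each vertex of $D$ is a cut edge. Hence either $D$ is a common neighbour of $u$ and $v$, or $D$ consists of two adjacent vertices, each adjacent to $u$ or $v$. Both are impossible, because $J_k$ has no triangle and $u$ and $v$ are at distance at least~$4$.

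In particular, at most one superedge is split.

\paragraph{Step 2.} \emph{All unsplit superedges lie on the same side.}
Let $P'$ be the subgraph of $P$ formed by the edges whose superedges are unsplit, and call these edges red or blue accordingly. Since $P$ is $3$-connected and at most one edge is missing, $P'$ is $2$-connected. So if $P'$ has both red and blue edges, at least two of its vertices meet edges of both kinds. Consider the supervertex at such a vertex. In both $S$ and $T$, any two connectors are joined by two edge-disjoint paths, and each connector is joined to the union of the other two by three edge-disjoint paths. The supervertex therefore contains at least two cut edges, and at least three if none of its three superedges is split. Different supervertices share no edge and contain no link of a superedge. The cut thus has size at least $3+3$ if no superedge is split, and at least $2+2+3$ otherwise. This is a contradiction.

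\paragraph{Step 3.} Say that all unsplit superedges are blue. A vertex of a supervertex has its neighbours in three different superedges, so at least two of them are blue, and by (C1) it is blue itself. The red side $R$ is therefore contained in a single superedge, a copy of $A_k$. Viewed in $J_k$, the set $R$ induces the same subgraph, so it contains a cycle and defines a cut of the same size. The other side of this cut contains $u$ and $v$. It is not a path on at most three vertices, so by (C2) the cut is cyclic. By Lemma~\ref{lem:flowercut}, one of its sides is $V(I)$. But $u\in V(I)$ and $v\notin V(I)$ lie on the same side, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $n=280+2t+8m$ with $t\in\{1,2,3,4\}$ and $m\ge0$. Take a full superposition of $P$ with $t$ copies of $T$, $10-t$ copies of $S$, fourteen copies of $A_5$, and one copy of $A_{5+2m}$. Its order is
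\[
3t+(10-t)+14\cdot18+(18+8m)=n.
\]
By Theorems~\ref{thm:critical} and~\ref{thm:connectivity}, it is a cyclically $6$-connected strictly critical snark.
\end{proof}

We chose the construction for the simplicity of its analysis and have no reason to think that $282$ is best possible.

\begin{problem}
Determine the smallest order of a cyclically $6$-connected strictly critical snark.
\end{problem}

\end{document}
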